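\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Ricci flow without upper curvature bounds]{Long time solutions of Ricci flow on 4-manifolds without upper curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed $4$-manifold has nonnegative Euler characteristic if it carries a long time solution of the normalized Ricci flow whose Ricci curvature is bounded below. An $L^p$ bound, $p>2$, on the negative part of the Ricci curvature is enough. Nothing is assumed about the curvature from above, the diameter, or collapsing. The proof rests on a sharp differential inequality, valid for every Ricci flow on a closed $4$-manifold, in which the Euler characteristic limits the growth of the total negative curvature. The method also applies to immortal solutions of finite volume on noncompact manifolds. In that setting we construct solutions which violate the Hitchin-Thorpe inequality.
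\end{abstract}

\maketitle

\section{Introduction}

Hamilton \cite{H99} proved that a closed $3$-manifold is geometrizable if it carries a non-singular solution of the normalized Ricci flow. In dimension four this flow is
\begin{equation}\label{nrf}
\frac{\partial}{\partial\tilde t}\tilde g=-2Ric+\frac r2\,\tilde g,\qquad \Vol(\tilde g)=1,
\end{equation}
with $r$ the mean value of the scalar curvature $R$. A solution defined for all $\tilde t\geq0$ is a \textit{long time} solution. It is \textit{non-singular} if in addition its curvature is uniformly bounded.

Fang, Y. Zhang and Z. Zhang \cite{FZZ1} discovered that a closed $4$-manifold with a non-singular solution has $\chi(M)\geq0$. When Perelman's invariant $\overline\lambda_M$ is negative they also proved the Hitchin-Thorpe inequality $2\chi(M)\geq3|\tau(M)|$. For noncompact manifolds of finite volume they obtained \cite{FZZ2}
\begin{equation}\label{HT}
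2\chi(M)\geq\frac1{4\pi^2}\Big|\int_M(|W^+|^2-|W^-|^2)\,dv\Big|,
\end{equation}
and raised the problem of weakening the curvature hypothesis. On closed manifolds with $\overline\lambda_M\leq0$ a bound on the scalar curvature suffices \cite{FZZ1,ZZ}, and the hope that it can be removed is expressed in \cite{ZZ}. Ishida's obstructions \cite{Is} assume the same bound. Without it, Bamler \cite{Ba2} described the noncollapsed part of an immortal flow, and Ozuch \cite{Oz} bounded the energy of its Ricci flat blow-up limits. These results do not determine the sign of $\chi(M)$. To our knowledge, all previous obstructions for general long time solutions need an upper bound on $R$.

In this paper we give an obstruction which needs no upper bound. All manifolds are connected and oriented. At each point let $\ell\geq0$ be the least nonnegative number with $Ric\geq-\ell g$.

\begin{theorem}\label{t1}
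Let $\tilde g(\tilde t)$ be a long time solution of \eqref{nrf} on a closed $4$-manifold $M$. Suppose that its Ricci curvature is uniformly bounded below, or only that $\sup_{\tilde t}\|\ell\|_{L^p(\tilde g(\tilde t))}<\infty$ for some $p>2$. Then
$$\chi(M)\geq0.$$
If moreover $\overline\lambda_M\leq0$, then $\chi(M)\geq\overline\lambda_M^{\,2}/(192\pi^2)$.
\end{theorem}

The conclusion cannot be read off from one time slice. For a hyperbolic surface $\Sigma$, the manifold $S^2\times\Sigma$ has $\chi<0$, yet it has metrics of volume one with $Ric\geq-\epsilon$ for every $\epsilon>0$.

The remaining results are stated for the unnormalized flow
\begin{equation}\label{rf}
\frac{\partial}{\partial t}g=-2Ric,\qquad t\in[0,T),
\end{equation}
which is called \textit{immortal} if $T=\infty$. By a \textit{solution of finite volume} we mean a complete solution on a $4$-manifold, compact or not, with $V(t)=\Vol(g(t))<\infty$ and with bounded curvature on each compact time interval. Every Ricci flow on a closed $4$-manifold is of this kind. Put
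$$\G=|W|^2+\frac{R^2}{24}-\frac12|Ric^o|^2,\qquad \chi_g=\frac1{8\pi^2}\int_M\G\,dv,$$
where $W$ is normed as an endomorphism of $\Lambda^2$. The number $\chi_g$ does not depend on $t$. It equals $\chi(M)$ if $M$ is closed, and also if $g(0)$ is asymptotic to a fibred cusp \cite{DW}.

Our main tool is the evolution of the function
$$F=\max\{\ell,\,-\kappa\}\geq0,$$
where $\kappa(x,t)$ is the least sectional curvature at $(x,t)$.

\begin{theorem}\label{t2}
For every solution of finite volume, $\int_MF\,dv$ is locally Lipschitz for $t>0$, and at almost every time
\begin{equation}\label{main}
\frac d{dt}\int_MF\,dv+6\int_M(F-\ell)^2dv\leq8\pi^2\chi_g+\frac43\int_M\ell^2dv.
\end{equation}
\end{theorem}

For an immortal solution the quotient $V(t)/t^2$ is nonincreasing; call its limit $V_\infty$. Write $\langle u\rangle=\limsup_{T\to\infty}\frac1T\int_1^Tu(t)\,dt$ and set
$$\CC=\lim_{L\to\infty}\Big\langle\int_{\{R>LV^{-1/2}\}}\ell^2\,dv\Big\rangle\in[0,\infty].$$
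Thus $\CC$ records the negative Ricci curvature only where the normalized scalar curvature blows up.

\begin{theorem}\label{t3}
Every immortal solution of finite volume satisfies
\begin{equation}\label{imm}
8\pi^2\chi_g+\frac43\,\CC\geq\frac16V_\infty.
\end{equation}
We have $\CC=0$, and hence $\chi_g\geq V_\infty/(48\pi^2)\geq0$, if the metrics $\tilde g=V^{-1/2}g$ satisfy one of the following conditions with $K$ independent of time:
\begin{itemize}
\item[(i)] $R\leq K$;
\item[(ii)] $\|\ell\|_{L^p}\leq K$ for some $p>2$;
\item[(iii)] $\ell^2\leq K(1+|R|)$.
\end{itemize}
\end{theorem}

Hyperbolic manifolds give equality in \eqref{main} and in \eqref{imm}. On a closed manifold with $\chi<0$, such as $S^2\times\Sigma$ or $T^4\#T^4$, Theorem \ref{t3} says that every Ricci flow either becomes singular in finite time or has $\CC\geq6\pi^2|\chi(M)|$. There is also a version for finite times, with universal constants.

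\begin{corollary}\label{c4}
If a solution of finite volume is defined on $[0,T]$, then
$$-8\pi^2\chi_g\leq2\max_{[0,T]}\int_M\ell^2dv+\frac5{T^2}\max_{[0,T]}V.$$
In particular, a closed $4$-manifold has $\chi\geq0$ if it carries a Ricci flow on $[0,1]$ with $Ric\geq-g$ and $V<8\pi^2/7$.
\end{corollary}

One might expect the signature to enter these inequalities as it does in \eqref{HT}. The next theorem shows that it cannot. In particular, \eqref{HT} becomes false if the uniform curvature bound in \cite{FZZ2} is dropped.

\begin{theorem}\label{t5}
Let $M$ be the plane bundle over $T^2$ with Euler number $k\neq0$. There is an immortal solution of finite volume on $M$ such that, at all times,
$$\chi_g=\chi(M)=0,\qquad\frac1{4\pi^2}\int_M(|W^+|^2-|W^-|^2)\,dv=k.$$
Its normalization is a long time solution of \eqref{nrf}. It satisfies $\langle\int_M\ell^2dv\rangle=0$, and so $\CC=0$.
\end{theorem}

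We do not settle the question with no curvature hypothesis at all. It remains open whether the term $\CC$ can be omitted from \eqref{imm}. It also remains open whether every immortal solution on a \textit{closed} $4$-manifold satisfies the Hitchin-Thorpe inequality.

Let us explain how the method differs from that of \cite{FZZ1,FZZ2,ZZ}. There one shows that $\int|Ric^o|^2dv$ becomes small, and for this one has to control $\int R^2dv$. The same error term occurs in Simon's differential inequality \cite{Si}, which also brings in $\chi(M)$ through the Gauss-Bonnet-Chern formula. In Theorem \ref{t5}, $\int|Ric^o|^2dv$ never becomes small. We start instead from an observation of Bamler, Cabezas-Rivas and Wilking \cite{BCW}. They showed that for several preserved curvature conditions the negative part $u$ of the curvature obeys $\partial_tu\leq\triangle u+Ru+Cu^2$, and that the term $Ru$ is cancelled by the evolution of the volume form. The new point is that in dimension four, for the particular function $F$, the quadratic term is at most the Gauss-Bonnet integrand plus $\frac43\ell^2$.

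Section 2 collects standard facts. Theorem \ref{t2} and Corollary \ref{c4} are proved in Section 3, Theorems \ref{t3} and \ref{t1} in Section 4, and Theorem \ref{t5} in Section 5.

\section{Preliminaries}

Let $g(t)$ be a solution of finite volume and put $\Box=\partial_t-\triangle$. On a compact time interval the metrics are uniformly equivalent. By Shi's estimates \cite{Sh}, all derivatives of the curvature are bounded on compact subintervals of $(0,T)$, and $|\nabla Rm|\leq Ct^{-1/2}$ for small $t$.

We use the maximum principle in the following form (see \cite{CLN} or \cite[Corollary 2.2]{FZZ2}). A weak subsolution of $\Box u=0$ which is nonpositive at $t=0$, and has at most polynomial growth on compact time intervals, stays nonpositive. Since $\Box R=2|Ric|^2$, the scalar curvature is bounded below by its initial infimum and by $-2/t$. Hence $V'=-\int R\,dv\leq2V/t$, and $V/t^2$ is nonincreasing.

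\begin{lemma}\label{l21}
Let $u$ be locally Lipschitz on $M\times(0,T)$. Suppose that $\Box u\leq Ru+q$ in the sense of distributions, and that $u$, $\nabla u$, $\partial_tu$ and $q$ are bounded on compact subintervals of $(0,T)$. Then $\int u\,dv$ is locally Lipschitz and $\frac d{dt}\int u\,dv\leq\int q\,dv$ at almost every time.
\end{lemma}
\begin{proof}
Take compactly supported functions $0\leq\eta_j\leq1$, independent of time, with $\eta_j\to1$ and $|\nabla\eta_j|_{g(0)}\leq1/j$. Since $\partial_tdv=-R\,dv$,
$$\int_M\eta_ju\,dv\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\int_M(\eta_jq-\nabla\eta_j\cdot\nabla u)\,dv\,dt.$$
The volume is finite, so we may let $j\to\infty$.
\end{proof}

The same cutoffs show that $\chi_g$ and $\int(|W^+|^2-|W^-|^2)dv$ are constant in time, as was observed in \cite{FZZ2}. Indeed, the time derivative of a characteristic $4$-form is $d\beta$ with $|\beta|\leq C|\nabla Ric||Rm|$.

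Our sign convention makes $R_{ijij}$ the sectional curvature. Given an orthonormal frame at $(x_0,t_0)$, extend it in time by $\partial_te_i=Ric(e_i)$ and in space by radial parallel transport. At $(x_0,t_0)$ the components of the curvature in this frame satisfy Hamilton's equations (see \cite[Chapter 2]{Br})
\begin{align}
\Box R_{1212}&=\sum_{p,q}\big(R_{12pq}^2+2R_{1p1q}R_{2p2q}-2R_{1p2q}R_{2p1q}\big),\label{evsec}\\
\Box R_{11}&=2\sum_{p,q}R_{1p1q}R_{pq}.\label{evric}
\end{align}

Finally we recall three algebraic facts special to dimension four. If $\mathcal R$ is the curvature operator and $*$ is the Hodge star on $\Lambda^2$, then
\begin{equation}\label{pf}
\G=\tr(\mathcal R*\mathcal R\,*)=\frac14\Big(\sum R_{ijkl}^2-4|Ric|^2+R^2\Big).
\end{equation}
By a theorem of Milnor \cite{Ch}, $\G\geq0$ at every point of nonnegative sectional curvature. The identity of Lanczos and Berger \cite{La,Be,EPS} reads
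\begin{equation}\label{lanczos}
\sum R_{iabc}R_{jabc}-2\sum R_{ipjq}R_{pq}-2\sum R_{ip}R_{jp}+R\,R_{ij}=\G\,\delta_{ij}.
\end{equation}

\section{Negative curvature along Ricci flow on 4-manifolds}

In this section we prove Theorem \ref{t2}. We need one lemma for each of the two quantities in the definition of $F$. Both are computations at one point, in frames extended as in Section 2.

\begin{lemma}\label{l31}
If $e_1$ is an eigenvector of the Ricci tensor with eigenvalue $\lambda$, then
$$\Box R_{11}-R\lambda+\G\geq-\frac43\lambda^2.$$
\end{lemma}
\begin{proof}
By \eqref{evric} and \eqref{lanczos} the left side equals $\sum R_{1abc}^2-2\lambda^2$. The $3\times3$ matrix $(R_{1a1c})_{a,c\geq2}$ has trace $\lambda$. Therefore
$$\sum_{a,b,c}R_{1abc}^2\geq2\sum_{a,c}R_{1a1c}^2\geq\frac23\lambda^2.\qedhere$$
\end{proof}

\begin{lemma}\label{l32}
Suppose that the plane $e_1\wedge e_2$ has the least sectional curvature $\kappa$, and put $X=R_{11}-\kappa$, $Y=R_{22}-\kappa$. Then
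\begin{equation}\label{plane}
\Box R_{1212}-R\kappa+\G=6R_{1234}^2+2XY-2R_{12}^2-2\kappa(X+Y).
\end{equation}
\end{lemma}
\begin{proof}
Let $a,b,c,d$ range over $\{1,2\}$ and $p,q,r,s$ over $\{3,4\}$. The first variation of the sectional curvature vanishes, so $R_{12ap}=0$. Put $\kappa'=R_{3434}$ and $\mu=R_{1234}$, and consider the $2\times2$ matrices
$$J_1=(R_{1p1q}),\qquad J_2=(R_{2p2q}),\qquad N=(R_{1p2q}).$$
Their traces are $X$, $Y$ and $R_{12}$, and $R=2(\kappa+\kappa'+X+Y)$. The first Bianchi identity gives $N_{34}-N_{43}=\mu$, hence $|N|^2-\tr(N^2)=\mu^2$. Equation \eqref{evsec} becomes
\begin{equation}\label{e1}
\Box R_{1212}=2\kappa^2+2\mu^2+2\tr(J_1J_2)-2\tr(N^2).
\end{equation}

Next we expand $\tr(\mathcal R*\mathcal R\,*)$ in the basis $e_1\wedge e_2$, $e_3\wedge e_4$, $e_a\wedge e_p$. The block belonging to the first two vectors contributes $2\kappa\kappa'+2\mu^2$. The off-diagonal blocks contribute nothing, because each of their terms has a factor $R_{12ap}$. Since $*(e_a\wedge e_p)=-\sum\epsilon_{ac}\epsilon_{pr}\,e_c\wedge e_r$, the last block contributes
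$$\sum\epsilon_{ac}\epsilon_{bd}\epsilon_{pr}\epsilon_{qs}R_{apbq}R_{crds}=2D(J_1,J_2)-2D(N,N^T),$$
where $D(U,U')=\tr U\tr U'-\tr(UU')$. Thus
\begin{equation}\label{e2}
\G=2\kappa\kappa'+2\mu^2+2XY-2\tr(J_1J_2)-2R_{12}^2+2|N|^2.
\end{equation}
Adding \eqref{e1} and \eqref{e2} and subtracting $R\kappa$ gives \eqref{plane}.
\end{proof}

The right side of \eqref{plane} has no sign in general. It does have one where $-\kappa\geq\ell$, and this is the reason for our choice of $F$.

\begin{proof}[Proof of Theorem \ref{t2}]
Put $q=\G+\frac43\ell^2-6(F-\ell)^2$.

\begin{claim}\label{c33}
Near any $(x_0,t_0)$ there is a smooth function $\varphi\leq F$ such that $\varphi=F$ and $\Box\varphi\leq RF+q$ at $(x_0,t_0)$.
\end{claim}
\begin{proof}[Proof of the Claim]
We distinguish three cases at $(x_0,t_0)$.

If $F=0$, take $\varphi=0$. The sectional curvature is nonnegative at this point, so $q=\G\geq0$ by Milnor's theorem.

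If $F=\ell>0$, let $e_1$ be a Ricci eigenvector with eigenvalue $-\ell$ and take $\varphi=-R_{11}$. Lemma \ref{l31} is the required inequality.

If $F=-\kappa>\ell$, let $e_1\wedge e_2$ be a minimizing plane and take $\varphi=-R_{1212}$. After a rotation in this plane we have $R_{12}=0$. Since $R_{11},R_{22}\geq-\ell$, we have $X,Y\geq F-\ell>0$. Lemma \ref{l32} gives
$$\Box\varphi-RF\leq\G-2XY-2F(X+Y)\leq\G-6(F-\ell)^2\leq q.\qedhere$$
\end{proof}

Locally $F$ is the maximum of a family of smooth functions with uniformly bounded $C^2$ norms. So it is locally Lipschitz in $(x,t)$ and semiconvex in $x$. By Alexandrov's theorem it is twice differentiable in $x$ almost everywhere. Its distributional Laplacian is the pointwise Laplacian plus a nonnegative measure. At almost every point, the function $\varphi$ of Claim \ref{c33} has $\partial_t\varphi=\partial_tF$ and $\triangle\varphi\leq\triangle F$. Hence
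$$\Box F\leq RF+q$$
in the sense of distributions. Shi's estimates supply the bounds needed in Lemma \ref{l21}, and \eqref{main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
Let $\eta=(t/T)^2$, so that $\eta'^2/\eta=4/T^2$. By Young's inequality,
$$\eta'F=\eta'(F-\ell)+\eta'\ell\leq6\eta(F-\ell)^2+\frac23\eta\ell^2+\Big(\frac1{24}+\frac38\Big)\frac4{T^2}.$$
Together with \eqref{main} this gives
$$\frac d{dt}\Big(\eta\int_MF\,dv\Big)\leq\eta\Big(8\pi^2\chi_g+2\int_M\ell^2dv\Big)+\frac{5V}{3T^2}.$$
Now integrate over $[0,T]$, using $\eta(0)=0$, $F\geq0$ and $\int_0^T\eta\,dt=T/3$.
\end{proof}

\section{Long time solutions of finite volume}

If $g(t)$ solves \eqref{rf}, then $\tilde g=V^{-1/2}g$ solves \eqref{nrf} in the time $\tilde t=\int_0^tV^{-1/2}$, and every solution of \eqref{nrf} on a closed manifold arises in this way. An immortal solution has $V=O(t^2)$, so it gives a long time solution.

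In the next two lemmas $g(t)$ is an immortal solution of finite volume. Put
$$S=R+\frac2t\geq0,\qquad E=Ric+\frac g{2t},\qquad m(t)=V^{-1/2}\int_MS\,dv.$$
Fix $L\geq1$, and let $\Lambda(t)=LV^{-1/2}$ and $\Omega_t=\{R(\cdot,t)>\Lambda(t)\}$.

\begin{lemma}\label{l41}
We have $\langle m\rangle=0$ and $\Vol(\Omega_t)\leq mV/L$.
\end{lemma}
\begin{proof}
The function $\nu=V^{1/2}/t$ is positive and nonincreasing, so it converges. From $V'=-\int R\,dv$ we get $m=-2t\nu'$. Hence
$$\int_1^Tm\,dt=2\Big(\nu(1)-T\nu(T)+\int_1^T\nu\,dt\Big)=o(T).$$
The second assertion holds because $S>\Lambda$ on $\Omega_t$.
\end{proof}

The following lemma localizes the estimate for $\int|Ric^o|^2dv$ in \cite{FZZ1,FZZ2} to the set where the scalar curvature is under control.

\begin{lemma}\label{l42}
$\big\langle\int_{M\setminus\Omega_t}|E|^2dv\big\rangle=0$.
\end{lemma}
\begin{proof}
The evolution of $R$ can be written as $\Box S=2|E|^2-2S/t$. Consider
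$$\Phi=\frac{\Lambda S}{\Lambda+S}.$$
It is increasing in $S$ and $\Lambda$, concave in $S$, and satisfies $S\Phi_S+\Lambda\Phi_\Lambda=\Phi$. Since $\Lambda'\geq-\Lambda/t$,
$$\Box\Phi-R\Phi\geq2\Phi_S|E|^2-\frac2t\Phi-R\Phi=2\Phi_S|E|^2-S\Phi.$$
We apply Lemma \ref{l21} to $-\Phi$ and use $0\leq\Phi\leq\min(\Lambda,S)$. For every $T'>1$ this gives
$$2\int_1^{T'}\!\!\int_M\Phi_S|E|^2dv\,dt\leq V(T')^{1/2}m(T')+L\int_1^{T'}m\,dt.$$
By Lemma \ref{l41} we can choose $T'\in[T,2T]$ so that $m(T')\to0$ as $T\to\infty$. The right side is then $o(T)$. On $M\setminus\Omega_t$, for $t\geq1$, we have $S\leq\Lambda+2/t\leq(1+2\nu(1))\Lambda$. So $\Phi_S=\Lambda^2/(\Lambda+S)^2$ has a positive lower bound there, independent of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $F\geq\ell\geq-R/4$, we have $\int F\,dv\geq V'/4$. Since $V/t^2\to V_\infty$, we have $\limsup V'/t\geq2V_\infty$. Integrating \eqref{main} over $[1,T]$ and dividing by $T$, we obtain
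$$\frac12V_\infty\leq8\pi^2\chi_g+\frac43\Big\langle\int_M\ell^2dv\Big\rangle.$$
Now $\ell\leq\frac1{2t}+|E|$, so Lemma \ref{l42} yields
$$\Big\langle\int_M\ell^2dv\Big\rangle\leq\frac14V_\infty+\Big\langle\int_{\Omega_t}\ell^2dv\Big\rangle.$$
Letting $L\to\infty$ proves \eqref{imm}.

The integral $\int_{\Omega_t}\ell^2dv$ is scale invariant, so we may estimate it in the metric $\tilde g$. In that metric $\Omega_t=\{R>L\}$ has volume at most $m/L$, and $\int_{\Omega_t}R\,dv\leq m$. Under (i), $\Omega_t$ is empty for $L\geq K$. Under (ii), H\"older's inequality bounds the integral by $K^2(m/L)^{1-2/p}$. Under (iii), the integral is at most $2Km$. In each case $\CC=0$, by Lemma \ref{l41} and Jensen's inequality.
\end{proof}

\begin{remark}
Under (i), Lemma \ref{l42} gives $\langle\int_M|Ric^o|^2dv\rangle=0$, and so \eqref{HT} holds with $\chi_g$ in place of $\chi(M)$. Thus the solutions of Theorem \ref{t5} have unbounded normalized scalar curvature.
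\end{remark}

A long time solution of \eqref{nrf} need not come from an immortal solution; the round sphere is an example. The next lemma deals with this case. Its proof is given at the end of the section.

\begin{lemma}\label{l44}
Let $g(t)$, $t\in[0,T)$, $T<\infty$, solve \eqref{rf} on a closed $4$-manifold with $b_1(M)>0$. Then $V(t)\geq c(T-t)^{3/2}$ for some $c>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $g(t)$, $t\in[0,T)$, be the corresponding solution of \eqref{rf}. Then $\int_0^TV^{-1/2}dt=\infty$. If $T<\infty$, Lemma \ref{l44} forces $b_1(M)=0$, so $\chi(M)=2+b_2(M)>0$. If $T=\infty$, Theorem \ref{t3}(ii) gives $\chi(M)\geq V_\infty/(48\pi^2)\geq0$.

Recall that $\overline\lambda_M=\sup_g\lambda(g)\Vol(g)^{1/2}$, where $\lambda(g)$ is the lowest eigenvalue of $-4\triangle+R$. Suppose that $\overline\lambda_M\leq0$. Then $V(t)\geq c_1e^{-c_2t}$ by \cite[Lemma 2.1]{ZZ}, and so $T=\infty$. From $\lambda(g(t))\geq-2/t$ we get $\overline\lambda_M\geq-2V_\infty^{1/2}$. Hence $V_\infty\geq\overline\lambda_M^{\,2}/4$, which proves the last assertion.
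\end{proof}

\begin{proof}[Proof of Lemma \ref{l44}]
Let $H(x,t';y,t)$ be the heat kernel of $\Box$, and put $\delta=t'-t$. On a finite time interval the pointed Nash entropy is bounded below, by Perelman's monotonicity formula \cite{Pe}. The heat kernel estimate in \cite[Section 7]{Ba1} therefore gives $H\leq C\delta^{-2}$ for $0\leq t<t'<T$.

Choose a map $M\to\mathbb R/\mathbb Z$ which is not homotopic to a constant, and let $f$ be its evolution by $\Box f=0$. Each $f(\cdot,t')$ is onto. Also $|\nabla f|\leq C$, because $\Box|\nabla f|^2\leq0$. Given $z\in\mathbb R/\mathbb Z$, choose $x$ with $f(x,t')=z$ and put $u=1-\cos2\pi(f-z)$. Then $u(x,t')=0$ and $|\Box u|\leq C$, so
$$\int_Mu(y,t)H(x,t';y,t)\,dv_{g(t)}(y)\leq C\delta.$$
It follows that the set $\{y:\dist(f(y,t),z)\leq C_1\delta^{1/2}\}$ carries at least half of the probability measure $H\,dv_{g(t)}$, with $C_1$ independent of $z$, $t$ and $t'$. This set therefore has volume at least $c\delta^2$. Integrating over $z$ gives $2C_1\delta^{1/2}V(t)\geq c\delta^2$. Now let $t'\to T$.
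\end{proof}

\section{Immortal solutions violating the Hitchin-Thorpe inequality}

We now prove Theorem \ref{t5}. The idea is to give the fibres of $M\to T^2$ infinite area, so that the flow cannot use them up in finite time, while the tori shrink fast enough at infinity to keep the volume finite.

Give $T^2$ a flat metric $g_{T^2}$ of area one, and give the bundle a metric connection of constant curvature. Let $Z$ be the zero section, and let $\theta$ be the angular form on $M\setminus Z$, of period $2\pi$. We consider smooth metrics of the form
\begin{equation}\label{ansatz}
g=ds^2+a(s)^2\theta^2+b(s)^2g_{T^2},
\end{equation}
where $s$ is the distance from $Z$. Thus $a(0)=0$ and $a'(0)=1$. Put
$$w=\log b,\qquad h=a'/a,\qquad\phi=\pi|k|a/b^2,\qquad A=\int_0^sa\,ds.$$
The functions $w$, $\phi^2$ and $A$ are smooth on $M$. Let $e_0=\partial_s$, let $e_1$ be the unit angular vector, and let $e_2,e_3$ be the normalized horizontal lifts of a parallel orthonormal frame on $T^2$. This frame is parallel along radial geodesics. The sectional curvatures of its coordinate planes are
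\begin{equation}\label{curv}
\begin{aligned}
K_{01}&=-a''/a,& K_{02}=K_{03}&=-w''-w'^2,\\
K_{23}&=-3\phi^2-w'^2,\qquad& K_{12}=K_{13}&=\phi^2-hw'.
\end{aligned}
\end{equation}
The only other nonzero components of the curvature have four distinct indices. They are constant multiples of $\phi(h-w')$. On functions of $s$ we have $\triangle u=u''+(h+2w')u'$.

Choose the initial metric with
$$a=s^{-1},\qquad b=s^{-1/4}\qquad\text{for }s\geq2.$$
It is complete, with bounded curvature and finite volume, and $A=\log s+O(1)$ at infinity. Let $g(t)$, $t\in[0,T)$, be the maximal solution with bounded curvature on compact time intervals \cite{Sh}. On the universal cover, the metrics \eqref{ansatz} are exactly those invariant under all connection-preserving lifts of the isometries of $\mathbb R^2$; here reflections reverse $\theta$. By uniqueness \cite{CZ}, $g(t)$ keeps this form. Primes will denote derivatives in the arclength $s$ at time $t$, and $\partial_t$ is taken at a fixed point of $M$. From \eqref{curv},
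\begin{equation}\label{sys}
\Box\log a=-2\phi^2\quad\text{on }M\setminus Z,\qquad\Box w=2\phi^2.
\end{equation}

The first estimate is of the kind used for flows with torus symmetry in \cite{LS}.

\begin{lemma}\label{l51}
Let $P=w'^2+2\phi^2$. Then $\Box P\leq-|\nabla^2w|^2-2P^2$, and there is $c_0>0$ such that
$$\phi^2\leq\frac1{12(t+c_0)},\qquad P\leq\frac1{2(t+c_0)}.$$
\end{lemma}
\begin{proof}
By \eqref{sys} we have $\Box\log\phi=-6\phi^2$, and so $\Box\phi^2\leq-12\phi^4$. The Bochner formula gives
$$\Box w'^2=-2|\nabla^2w|^2+8\phi^2w'(h-2w').$$
Here $|\nabla^2w|^2=w''^2+(hw')^2+2w'^4$, and $8\phi^2hw'\leq(hw')^2+16\phi^4$. Hence
$$\Box P\leq-|\nabla^2w|^2-2w'^4-16\phi^2w'^2-8\phi^4\leq-|\nabla^2w|^2-2P^2.$$
The inequalities for $\phi^2$ and $P$ extend across $Z$ by continuity. Since $P\leq-K_{23}$ is bounded on compact time intervals, the maximum principle applies.
\end{proof}

Put $\sigma=1+t/c_0$. The second part of the next lemma is a weighted form of Hamilton's isoperimetric estimate on surfaces \cite{Hiso}.

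\begin{lemma}\label{l52}
We have $V(t)\leq C\sigma^{4/3}$. If $T<\infty$, there is $\delta>0$ such that, for all $t<T$,
$$b\geq\delta\quad\text{and}\quad a^2\geq\delta A\qquad\text{wherever }A\leq1.$$
\end{lemma}
\begin{proof}
By \eqref{curv},
$$\partial_t(a\,ds)=\big(2a''+2(aw')'+2(w'^2-\phi^2)a\big)\,ds,$$
while $\triangle A=2a'+2aw'$. Therefore
$$\Box A=-2+2\int_0^s(w'^2-\phi^2)\,a\,ds.$$
Lemma \ref{l51} gives $|\Box A+2|\leq A/(t+c_0)$. In particular
$$\Box(A/\sigma)\leq0,\qquad\Box(\sigma A)\geq-2\sigma.$$
On a compact time interval $a$, $b$ and $A$ change by bounded factors. So the functions below grow at most logarithmically, and the maximum principle applies to them.

The function $2w+A/(2\sigma)-\frac13\log\sigma$ is a subsolution of the heat equation, and it is bounded above at $t=0$. Hence $b^2\leq C\sigma^{1/3}e^{-A/(2\sigma)}$, and
$$V=2\pi\int b^2\,dA\leq C\sigma^{4/3}.$$

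Now let $T<\infty$. The function $w+\sigma A$ is bounded below at $t=0$ and satisfies $\Box(w+\sigma A)\geq-C$. This gives the lower bound for $b$. Finally put
$$U=\log(a^2/A)+3\sigma A.$$
It extends continuously by the value $\log2$ on $Z$, and it is bounded below at $t=0$. On $M\setminus Z$,
$$\Box U=-4\phi^2-\frac{\Box A}A-\frac{a^2}{A^2}+3\Box(\sigma A)\geq\frac1A\Big(2-\frac{a^2}A\Big)-C.$$
Where $U<\log2$ we have $a^2<2A$, and so $\Box U\geq-C$. Let $U_0=\min\{0,\inf U(\cdot,0)\}$. Then $(U_0-Ct-U)_+$ is a weak subsolution which vanishes near $Z$ and at $t=0$. Hence $U\geq U_0-CT$, which gives the lower bound for $a^2/A$.
\end{proof}

\begin{lemma}\label{l53}
The solution is immortal.
\end{lemma}
\begin{proof}
Suppose that $T<\infty$. Then there are points $(x_j,t_j)$ with $t_j\to T$ and $Q_j=|Rm|(x_j,t_j)\to\infty$, such that $|Rm|\leq2Q_j$ on $M\times[0,t_j]$. In the rest of the proof all quantities refer to the rescaled flows $Q_jg(t_j+t/Q_j)$, and $t\leq0$ ranges over an arbitrary compact interval.

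\begin{claim}\label{c54}
All curvature components except $K_{01}$ tend to zero uniformly, and $K_{01}\geq-o(1)$. The distances $s(x_j)$ at time $0$ are bounded.
\end{claim}
\begin{proof}[Proof of the Claim]
By Lemma \ref{l51}, $w'$ and $\phi$ tend to zero uniformly, and so does $K_{23}$. By Shi's estimates the curvature components are uniformly Lipschitz in $s$. The integrals of $K_{02}=-w''-w'^2$ over intervals of length at most one tend to zero uniformly. Hence $K_{02}\to0$.

The function $h$ solves $h'=-h^2-K_{01}$ on all of $(0,\infty)$, so $|h|\leq C(1+1/s)$ by Riccati comparison. Thus $K_{12}$ and $\phi(h-w')$ tend to zero uniformly on $\{s\geq\epsilon\}$ for every $\epsilon>0$. By the Lipschitz bound they do so everywhere. The lower bound on the scalar curvature now gives $K_{01}\geq-o(1)$. Since $|Rm|(x_j,0)=1$, we also get $K_{01}(x_j,0)\geq c>0$ for large $j$.

If $s(x_j)\to\infty$ along a subsequence, we translate in $s$ and pass to a limit. We obtain a solution of $h'=-h^2-K$ on $\mathbb R$ with $K\geq0$ and $K(0)>0$. Then $\exp\int h$ is a positive, concave and nonconstant function on $\mathbb R$, which is impossible.
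\end{proof}

Fix $p\in Z$ and $\rho>0$. By Lemma \ref{l52}, the injectivity radius of the flat torus $Z$ tends to infinity, and $(A')^2\geq\delta A$ as long as $A\leq Q_j$. So $A(\rho)\geq\delta\rho^2/4$ for large $j$. Since $w'\to0$, we also have $b(s)\geq b(0)/2$ for $s\leq\rho$. The ball $B(p,2\rho)$ contains all points with $s<\rho$ which lie over the disc of radius $\rho$ about $p$ in $Z$. Therefore
$$\Vol B(p,2\rho)\geq c\rho^4$$
for large $j$, with $c>0$ independent of $\rho$ and $t$.

By Hamilton's compactness theorem \cite{H95}, a subsequence of the flows, based at $p$, converges to a complete ancient solution of bounded curvature. By Claim \ref{c54} the limit is not flat and has nonnegative curvature operator. Its asymptotic volume ratio has a positive lower bound independent of time. So it is noncollapsed on all scales, by the Bishop-Gromov inequality. But Perelman \cite[\S11.4]{Pe} proved that a nonflat noncollapsed ancient solution with bounded nonnegative curvature operator has asymptotic volume ratio zero. This contradiction proves the lemma.
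\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
By Lemma \ref{l53}, $g(t)$ is an immortal solution of finite volume. Its normalization is therefore a long time solution. Clearly $\chi(M)=\chi(T^2)=0$.

We compute the characteristic integrals at $t=0$; they are constant in time by Section 2. Split $TM=\mathcal V\oplus\mathcal H$ into the vertical and horizontal plane bundles. Choose a metric connection $\nabla^0$ which preserves this splitting, makes $e_2,e_3$ parallel everywhere, and makes $e_0,e_1$ parallel outside a compact set. Near infinity it differs from the Levi-Civita connection by terms of size $|h|+|w'|+\phi$, which are bounded. So the Chern-Simons forms relating the two connections are bounded. The volume $2\pi ab^2$ of the level sets of $s$ tends to zero. By Stokes' theorem, the two connections have the same characteristic integrals.

The Euler form of $\nabla^0$ vanishes because $\mathcal H$ is flat. Hence $\chi_g=0$. The first Pontryagin form of $\nabla^0$ is $\omega\wedge\omega$, where $\omega$ is the Euler form of $\mathcal V$. The closed form $\omega$ has compact support. Its integral over each fibre is one, since the radial field $e_0$ has index one. So $\omega$ represents the Thom class, and
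$$\frac1{4\pi^2}\int_M(|W^+|^2-|W^-|^2)\,dv=\int_M\omega\wedge\omega=k.$$

It remains to estimate $\ell$. By \eqref{curv}, the eigenvalues of the Ricci tensor differ from $R/2,R/2,0,0$ by at most $C(|\nabla^2w|+P)$. Since $R\geq-2/t$ and $P\leq1/(2t)$,
$$\ell\leq C\big(t^{-1}+|\nabla^2w|\big).$$
By \eqref{curv} and Shi's estimates, $\nabla P$ and $\partial_tP$ are bounded on compact subintervals of $(0,\infty)$. So Lemmas \ref{l21} and \ref{l51} give
$$\frac d{dt}\int_MP\,dv\leq-\int_M|\nabla^2w|^2dv-\int_MRP\,dv\leq-\int_M|\nabla^2w|^2dv+\frac V{t^2}.$$
Integrating in time and using Lemma \ref{l52}, we conclude that
$$\int_1^T\!\!\int_M\ell^2dv\,dt\leq C+C\int_1^T\frac V{t^2}\,dt\leq CT^{1/3}$$
for all $T\geq1$. Hence $\langle\int_M\ell^2dv\rangle=0$.
\end{proof}

\end{document}
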